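# The syntactic complexity of star-free languages is $n!\,e^{\Theta(\sqrt n)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an aperiodic semigroup of transformations of $n$ points has at most $n!\,e^{O(\sqrt n)}$ elements. The best previous bound was $(n+1)^{n-1}=n!\,e^{n-O(\log n)}$. Our bound is optimal up to the constant in the exponent, and it holds for all semigroups without subgroups of even order. We also prove the conjecture of Brzozowski and Liu that the syntactic complexity of definite languages is exactly $\lfloor e\,(n-1)!\rfloor$.

## 1. Introduction

Let $T_n$ be the semigroup of all maps of $Q=\{1,\dots,n\}$ to itself. The *syntactic complexity* of a regular language is the size of the transition semigroup of its minimal deterministic automaton. By Schützenberger's theorem [12], the language is star-free exactly when this semigroup is *aperiodic*, meaning that no element has a cycle of length at least 2. How large can the syntactic complexity of a star-free language with $n$ states be?

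### Previous results

Let $\mathrm{ap}(n)$ be the largest size of an aperiodic subsemigroup of $T_n$.

- Brzozowski and Li [2] proved $\mathrm{ap}(n)\le (n+1)^{n-1}$ by counting all maps without nontrivial cycles. To my knowledge this is the best previous general upper bound.
- The maps with $f(x)\le x$ for all $x$ give $\mathrm{ap}(n)\ge n!$ (see [3]).
- Brzozowski and Szykuła [5] constructed the larger *complete unitary* and *semiconstant tree* semigroups. The latter are the largest known.
- Exact values are known only for $n\le4$, where they are $1,3,10,47$ [5]. The survey [1] lists the general problem as open.

A language is *definite* if membership depends only on a suffix of bounded length. Equivalently, every element of its transition semigroup has a constant power. Such semigroups are called *nonpermutational*.

Brzozowski and Liu [4] showed that, for $n\ge2$,
$$B_n=\bigcup_{l=1}^n\{f\in T_n: f(i)>i \text{ for } i<l,\ f(i)=l\text{ for } i\ge l\}$$
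is the transition semigroup of a definite language with $n$ states. It has $\lfloor e(n-1)!\rfloor$ elements and needs at least $\lfloor e(n-1)!\rfloor-\lfloor e(n-2)!\rfloor$ generators. They conjectured that this size is the maximum, and that every extremal language needs that many letters. They verified the conjecture for $n\le4$. The best previous upper bound is $n((n-1)!-(n-3)!)$, due to Iván and Nagy-György [8].

### New results

Call a semigroup $S\subseteq T_n$ *swap-free* if there are no $f\in S$ and $x\neq y$ with $f(x)=y$ and $f(y)=x$. Equivalently, $S$ has no subgroup of even order. Aperiodic semigroups are swap-free.

**Theorem A.** There is an absolute constant $C$ such that every swap-free subsemigroup of $T_n$ has at most $n!\,e^{C\sqrt n}$ elements. For all large $n$,
$$n!\,e^{0.64\sqrt n}\le \mathrm{ap}(n)\le n!\,e^{C\sqrt n}.$$
The same bounds hold for the maximum syntactic complexity of a star-free language with $n$ states.

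**Theorem B.** For $n\ge2$, a nonpermutational subsemigroup of $T_n$ has at most $\lfloor e(n-1)!\rfloor$ elements. Up to relabelling the points, equality holds only for $B_n$. Hence both parts of the Brzozowski–Liu conjecture hold.

The main contribution is the upper bound in Theorem A. The lower bound is an asymptotic evaluation of a construction from [5]. We do not determine the exact value of $\mathrm{ap}(n)$ or the best constant in the exponent.

### Method

Our method resembles the conflict argument that Brzozowski and Ye [6] used for left ideals. There, maps with periodic behaviour are ruled out, two maps conflict if their product is ruled out, and one counts subject to these conflicts. Our conflicts are between single transitions rather than whole maps. Composing elements of $S$ then forces a conflict on every closed walk of even length, and each element of $S$ is an independent set in the conflict graph.

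We count these independent sets by branching on transitions with many conflicts, as in the container method of Kleitman and Winston [9]. When no such transition exists, we remove a state and charge the cost to missing transitions. This charging is in the spirit of work on digraphs without short cycles [7].

Logarithms are natural and all implied constants are absolute. In Sections 2–5, $S\subseteq T_n$ is a fixed swap-free semigroup.

## 2. Conflicts

An *arc* is an ordered pair $xy\in Q\times Q$, and $x$ is its *tail*. Loops are allowed. Arcs $xx'$ and $yy'$ are *compatible* if $x\ne y$ and some $f\in S$ satisfies $f(x)=x'$ and $f(y)=y'$. Otherwise they *conflict*. In particular, an arc conflicts with every arc having the same tail, including itself.

**Lemma 1.** If $\alpha_0,\dots,\alpha_{2L-1}$ are the consecutive arcs of a closed walk, then $\alpha_j$ conflicts with $\alpha_{j+L}$ for some $0\le j<L$.

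*Proof.* Otherwise, for each $j<L$ choose $f_j\in S$ realizing both $\alpha_j$ and $\alpha_{j+L}$. The tails of $\alpha_0$ and $\alpha_L$ are distinct, and $f_{L-1}\circ\dots\circ f_0\in S$ swaps them. ∎

## 3. Random walks with few conflicts

Let $P$ be a stochastic matrix on a nonempty set $W\subseteq Q$. Its *arcs* are the pairs $xy$ with $P(x,y)>0$. Call $P$ *$\varepsilon$-diffuse* if, for every arc $\alpha$ of $P$ and every $x\in W$,
$$\sum_{yz\text{ conflicts with }\alpha}P(x,y)P(y,z)\le\varepsilon .$$
Let $u_0,u_1,\dots$ be the associated random walk. By the Markov property, each step other than the first then conflicts with any fixed arc of $P$ with probability at most $\varepsilon$.

For $p\ge3$ put
$$r_p(x)=\Pr[\,u_{p-1}x\text{ is an arc of }P\mid u_0=x\,].$$

**Lemma 2.** Let $P$ be $\varepsilon$-diffuse and let $x\in W$.

(a) If $p\ge4$ is even, then $r_p(x)\le \frac32p\varepsilon$.

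(b) If $p\ge3$, $q\ge p+4$ and $p\equiv q\pmod 2$, then $\min(r_p(x),r_q(x))\le\frac32(p+q)\varepsilon$.

*Proof.* Let $r$ be the quantity to be bounded, and assume $r>0$. Define a random closed walk $\gamma_p=(u_0,\dots,u_{p-1},x)$ by starting at $x$ and conditioning on the event that defines $r_p(x)$. Call its arcs *inner*, except for the first and the last. An inner arc conflicts with any fixed arc of $P$ with probability at most $\varepsilon/r$. In case (b), define $\gamma_q$ in the same way.

In case (a), let $\gamma=\gamma_p$ and $2L=p$. The non-inner arcs have positions $0$ and $2L-1$.

In case (b), let $\gamma$ be $\gamma_p$ followed by an independent $\gamma_q$, and let $2L=p+q$. The non-inner arcs have positions $0,p-1,p,2L-1$, and $L\ge p+2$.

In both cases the non-inner positions are distinct modulo $L$.

Concatenate three independent copies of $\gamma$ to obtain a closed walk of length $6L$. For $0\le j<3L$, the arcs at positions $j$ and $j+3L$ lie in different copies, so they are independent. Their positions within those copies differ by $L$, so at least one of them is inner. They therefore conflict with probability at most $\varepsilon/r$.

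By Lemma 1, one of these $3L$ pairs always conflicts. Hence $1\le 3L\varepsilon/r$. ∎

For a function $\omega$ on vertices, write $\omega(M)=\sum_{x\in M}\omega(x)$. The next proof uses the Fejér kernel in the way familiar from Turán's power sum method [10].

**Lemma 3.** Let $P$ be $\varepsilon$-diffuse on $W$. Suppose $P(x,y)\le\omega(x)$ for all $x,y$, and $\omega(W)\le A$, where $A\ge1$. Then $\varepsilon\ge 1/(4000A^3)$.

*Proof.* The eigenvalues $\zeta_i$ of $P$ lie in the closed unit disc, and one of them is $1$. Schur's inequality gives
$$\sum_i|\zeta_i|^4\le\sum_i|\zeta_i|^2\le\sum_{x,y}P(x,y)^2\le A .$$

Let $L=\lceil 8A\rceil+1$ and $F(z)=\sum_{l=1}^{L-1}(1-l/L)z^l$. On the unit circle, $1+2\operatorname{Re}F$ is the nonnegative Fejér kernel. By the minimum principle, $\operatorname{Re}F\ge-1/2$ on the disc. Also $|F(z)|\le2|z|$ for $|z|\le1/2$. Thus $\operatorname{Re}F(z)\ge-2|z|$ throughout the disc.

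Since $F(1)=(L-1)/2$, we get
$$\sum_{l=1}^{L-1}\Big(1-\frac lL\Big)\operatorname{tr}P^{4l}=\sum_i\operatorname{Re}F(\zeta_i^4)\ge\frac{L-1}2-2A\ge\frac{L-1}4 .$$
The coefficients on the left sum to $(L-1)/2$. So $\operatorname{tr}P^p\ge1/2$ for some even $p$ with $4\le p\le36A$.

This trace is the sum of $P(x_0,x_1)\cdots P(x_{p-1},x_0)$ over closed walks of length $p$. Each closed walk has a rotation in which $\omega(x_0)$ is maximal along the walk. For that rotation, $P(x_{p-1},x_0)\le\omega(x_{p-1})\le\omega(x_0)$. Using Lemma 2(a),
$$\frac12\le\operatorname{tr}P^p\le p\sum_x\omega(x)r_p(x)\le\frac32p^2A\varepsilon .$$
The claim follows because $3\cdot36^2<4000$. ∎

The next lemma needs a weight bound only on the vertices that have no arc to one given vertex.

**Lemma 4.** There is an absolute constant $c>0$ with the following property. Let $P$ be $\varepsilon$-diffuse on $W$, let $v\in W$, and let
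$$M=\{x\in W: xv\text{ is not an arc of }P\}.$$
Suppose $K\ge1$ and $\omega:W\to(0,\infty)$ satisfy
$$P(x,y)\le\omega(x)\ \text{ for all }x,y,\qquad \max\omega\le e^K\min\omega,\qquad \omega(M)\le K .$$
Then $\varepsilon\ge cK^{-8}$.

*Proof.* Put $T=\lceil10K\rceil$ and $\delta=1/(2T+2)$. We may assume $3(5T+7)\varepsilon\le\delta$, since otherwise $\varepsilon=\Omega(K^{-2})$.

*Step 1: the walk can stay in $M$ for $T$ steps.* Call $p\in\{3,\dots,5T+7\}$ exceptional if $r_p(v)>\delta$. By Lemma 2(b), two exceptional numbers of the same parity differ by at most 2. So there are at most four exceptional numbers, and some $T+1$ consecutive numbers in the range are not exceptional.

For the walk from $v$, we have $r_p(v)=\Pr[u_{p-1}\notin M]$. Hence, for some $t$, all of $u_t,\dots,u_{t+T}$ lie in $M$ with probability at least $1/2$. By the Markov property, there is $x_0\in M$ from which the walk stays in $M$ for $T$ steps with probability at least $1/2$.

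*Step 2: there is a nonempty $W'\subseteq M$ with $\sum_{z\in W'}P(y,z)\ge1/(4T)$ for all $y\in W'$.* Suppose not. By removing one vertex at a time, list $M$ as $y_1,y_2,\dots$ so that
$$\sum_{j\ge i}P(y_i,y_j)<\frac1{4T}\quad\text{for all } i.$$
The probability that one of the first $T$ steps goes from some $y_i$ to some $y_j$ with $j\ge i$ is at most $1/4$. So, with probability at least $1/4$, the walk $x_0,x_1,\dots,x_T$ stays in $M$ and moves strictly backwards in the list.

Such a path is determined by the $T$-element set $\{x_1,\dots,x_T\}$. Its probability is at most
$$\omega(x_0)\cdots\omega(x_{T-1})\le e^K\omega(x_1)\cdots\omega(x_T).$$
Summing over $T$-element subsets of $M$ gives
$$\frac14\le e^K\frac{K^T}{T!}\le e^K\Big(\frac e{10}\Big)^{10K}<\frac14,$$
a contradiction.

*Step 3.* Restrict $P$ to $W'$ and normalize its rows. Each entry grows by a factor of at most $4T$, so the new matrix is $16T^2\varepsilon$-diffuse. Lemma 3, with the function $4T\omega$ and $A=4TK$, gives
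$$16T^2\varepsilon\ge\frac1{4000(4TK)^3}.$$
Since $T\le11K$, the lemma follows. ∎

## 4. Removing a vertex

Put $N=n+1$. For $1\le m\le N$, an *$m$-graph* is a digraph $G$, with loops allowed, on a set $U\subseteq Q$ of size $N-m$. Write $d(x)$ for the outdegree of $x$, and define
$$\mu(x)=\frac1{m+d(x)}\in\Big[\frac1N,\frac1m\Big],\qquad X(G)=\sum_{x\in U}\log(m+d(x))-\log\frac{N!}{m!}.$$
The *load* of an arc $\alpha$ of $G$ is the sum of $\mu(y)$ over all arcs $yz$ of $G$ that conflict with $\alpha$. Call $G$ *$w$-light* if every arc has load at most $w$. Put $h_m=1+\log(N/m)$.

**Lemma 5.** Let $G$ be a $w$-light $m$-graph with $m<N$. Let $v$ have minimum outdegree $s$, and let $M=\{x\in U\setminus\{v\}: xv\notin G\}$. For every $0<\eta\le1$,
$$\log(1+s/m)\le\eta\,\mu(M)+O\big(\eta^{-4}h_m^5\sqrt{w/m}\big).$$

*Proof.* We may assume $s\ge1$. Put $\sigma=s/(m+s)$ and $K=h_m/\eta\ge1$. For $t\ge0$ we have $\log(1+t)\le\frac t{1+t}(1+\log(1+t))$. Since $m+s\le N$, this gives
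$$\log(1+s/m)\le h_m\sigma .$$
If $\mu(M)\ge K\sigma$ we are done, so assume $\mu(M)<K\sigma$.

Let $P(x,y)=1/d(x)$ on the arcs of $G$, and let $\omega=\mu/\sigma$. Since $d(x)/(m+d(x))\ge\sigma$, we have $P(x,y)\le\omega(x)$. Moreover,
$$\frac{\max\omega}{\min\omega}\le\frac Nm\le e^K,\qquad \omega(M\cup\{v\})\le K+\frac1s\le2K .$$
For every arc $\alpha$ of $G$ and every vertex $x$,
$$\sum_{yz\text{ conflicts with }\alpha}P(x,y)P(y,z)\le\frac1s\cdot\frac w\sigma\le\frac w{\sigma^2m}.$$
Lemma 4, with parameter $2K$, gives $w/(\sigma^2m)\ge c(2K)^{-8}$. Hence $h_m\sigma=O(h_mK^4\sqrt{w/m})$, as required. ∎

In this setting, regard $G-v$ as an $(m+1)$-graph. In passing from $G$ to $G-v$, the quantity $m+d(x)$ increases by 1 for $x\in M$ and is unchanged for the other remaining vertices. Thus $G-v$ is again $w$-light, and
$$X(G)-X(G-v)=\log\frac{m+s}{m+1}-\sum_{x\in M}\log(1+\mu(x)).\tag{1}$$

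**Lemma 6.** Every $w$-light $m$-graph satisfies $X(G)\le O(\sqrt{wN})$.

*Proof.* We have $\log(1+\mu)\ge\mu/2$ for $0\le\mu\le1$. So (1) and Lemma 5 with $\eta=1/2$ give
$$X(G)-X(G-v)\le O\big(h_m^5\sqrt{w/m}\big).$$
Iterate until the empty $N$-graph is reached, for which $X=0$. Since $h_i^5=O((N/i)^{1/4})$, we have $\sum_{i=1}^{N}h_i^5i^{-1/2}=O(\sqrt N)$. ∎

## 5. The upper bound in Theorem A

Let $G$ be an $m$-graph on $U$, with positive weights $a=(a_x)_{x\in U}$. Define
$$Z(G,a)=\sum_I\ \prod_{\substack{x\in U\\ x\text{ is not a tail in }I}}a_x ,$$
where $I$ ranges over all sets of pairwise compatible arcs of $G$. Informally, $a_x$ accounts for the possible images of $x$ among the vertices already removed.

We use the parameters
$$\theta_m=\frac12\Big(\frac mN\Big)^{1/40},\qquad \lambda_m=\frac1{320}\Big(\frac mN\Big)^{1/2},\qquad w_m=\frac1{\lambda_m}\log\frac{4N}{m\lambda_m},\qquad b_m=m(1-\theta_m).$$
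They satisfy $b_m\ge m/2$ and $\lambda_m\le\theta_m/160$.

As a function of real $m\in[1,N]$, $b_m$ has the positive, decreasing derivative $1-\frac{41}{40}\theta_m$. So, for integers $m<N$, the difference $\delta_m=b_{m+1}-b_m$ satisfies
$$0<\delta_m\le1-\tfrac{41}{40}\theta_m\le(1-\theta_m)(1-\theta_m/40).\tag{2}$$

Finally, for a sufficiently large absolute constant $C_0$, put
$$E_m=C_0\sum_{i=m}^{N-1}N^{2/5}i^{-9/10}.$$

**Proposition 7.** If $G$ is an $m$-graph and $b_m\le a_x\le m$ for all $x\in U$, then
$$Z(G,a)\le\Psi(G,a):=\exp\big(E_m-(1-\lambda_m)X(G)\big)\prod_{x\in U}(a_x+d(x)).$$

*Proof.* Use induction on the number of vertices, and then on the number of arcs. For $m=N$ both sides equal 1. Let $m<N$, and write $\theta,\lambda,w$ for $\theta_m,\lambda_m,w_m$.

**Case 1: some arc $\alpha$, with tail $x$, has load greater than $w$.**

Obtain $G_0$ from $G$ by deleting $\alpha$. Obtain $G_1$ from $G$ by deleting all arcs that conflict with $\alpha$. Both are $m$-graphs with fewer arcs than $G$, and $x$ has no outgoing arc in $G_1$. Splitting according to whether $\alpha\in I$ gives
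$$Z(G,a)=Z(G_0,a)+Z(G_1,a)/a_x .$$

For fixed $m$, $U$ and $a$, the value of $\Psi$ is a constant times $\prod_y\psi_y(d(y))$, where
$$\psi_y(t)=(a_y+t)(m+t)^{\lambda-1}.$$
Since $a_y\le m$, for $0\le t\le d(y)$ we have
$$(\log\psi_y)'(t)=\frac1{a_y+t}-\frac{1-\lambda}{m+t}\ge\frac\lambda{m+t}\ge\lambda\mu(y),$$
where $d$ and $\mu$ refer to $G$. Each deleted arc with tail $y$ therefore lowers $\log\Psi$ by at least $\lambda\mu(y)$.

By induction and $a_x\ge m/2$,
$$\frac{Z(G,a)}{\Psi(G,a)}\le e^{-\lambda/N}+\frac2me^{-\lambda w}\le\Big(1-\frac\lambda{2N}\Big)+\frac\lambda{2N}=1 .$$

**Case 2: $G$ is $w$-light.**

Take $v,s,M$ as in Lemma 5, and let $G'=G-v$. For $x\ne v$ put
$$a'_x=\begin{cases}a_x+\delta_m&\text{if } x\in M,\\ a_x+1&\text{if } x\notin M.\end{cases}$$
Then $b_{m+1}\le a'_x\le m+1$.

Fix the arcs of $I$ that lie in $G'$. The vertex $v$ is the tail of no arc of $I$, with weight $a_v$, or of one of its $s$ arcs. Any other vertex $x$ that is not yet a tail either remains so, with weight $a_x$, or is the tail of $xv$. The second option requires $x\notin M$. Ignoring all further conflicts and using induction,
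$$Z(G,a)\le(a_v+s)Z(G',a')\le(a_v+s)\Psi(G',a').$$

The quantity $a_x+d(x)$ increases by $\delta_m$ for $x\in M$ and is unchanged for the other remaining vertices. Therefore
$$\log\frac{(a_v+s)\Psi(G',a')}{\Psi(G,a)}=D_1+D_2-C_0N^{2/5}m^{-9/10},\tag{3}$$
where
$$D_1=\sum_{x\in M}\log\Big(1+\frac{\delta_m}{a_x+d(x)}\Big)+(1-\lambda)\big(X(G)-X(G')\big),$$
$$D_2=(\lambda_{m+1}-\lambda_m)X(G').$$
It remains to show that (3) is at most zero.

We have $a_x+d(x)\ge(1-\theta)(m+d(x))$. By (2), it follows that
$$\frac{\delta_m}{a_x+d(x)}\le(1-\theta/40)\mu(x).$$
For $0\le\mu\le1$,
$$\begin{aligned}\log\big(1+(1-\theta/40)\mu\big)-(1-\lambda)\log(1+\mu)&=\log\Big(1-\frac{\theta\mu}{40(1+\mu)}\Big)+\lambda\log(1+\mu)\\&\le-\frac{\theta\mu}{80}+\lambda\mu\le-\frac{\theta\mu}{160}.\end{aligned}$$
Combining this with (1), and applying Lemma 5 with $\eta=\theta/160$, we get
$$D_1\le\log(1+s/m)-\frac\theta{160}\mu(M)\le O\big(\theta^{-4}h_m^5\sqrt{w/m}\big).$$

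The graph $G'$ is $w$-light, and $0\le\lambda_{m+1}-\lambda_m\le(mN)^{-1/2}$. So Lemma 6 gives $D_2\le O(\sqrt{w/m})$.

Write $R=N/m$. Then $\theta^{-4}=16R^{1/10}$ and $w=O(R^{1/2}h_m)$, where $h_m=1+\log R$. Hence
$$D_1+D_2\le O\big(R^{7/20}h_m^{11/2}m^{-1/2}\big)=O\big(R^{2/5}m^{-1/2}\big)=O\big(N^{2/5}m^{-9/10}\big).$$
The implied constant does not depend on $C_0$. So (3) is at most zero when $C_0$ is large enough. ∎

Apply the proposition with $m=1$, all $a_x=1$, and $G$ the complete digraph with loops on $Q$. Each $f\in S$ gives its own pairwise compatible set $\{xf(x):x\in Q\}$, of weight 1. Thus $|S|\le Z(G,a)$.

For this graph,
$$\prod_x(a_x+d(x))=N^{N-1}=N!\,e^{X(G)},$$
and $X(G)\le N$ because $N!\ge(N/e)^N$. Also $E_1\le10C_0\sqrt N$ and $\lambda_1N=\sqrt N/320$. Consequently
$$|S|\le N!\,\exp\big(\lambda_1X(G)+E_1\big)\le(n+1)!\,e^{O(\sqrt n)}=n!\,e^{O(\sqrt n)} .$$
This proves the upper bound in Theorem A.

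## 6. The lower bound in Theorem A

We use the complete unitary semigroups, with identity, of [5]. Partition $Q$ into consecutive intervals, called blocks. Let $S$ consist of all maps $f$ such that, for each block $J$:

- $f$ sends every point of $J$ into $J$ or into an earlier block;
- $f$ is order-preserving on $J\cap f^{-1}(J)$.

A point that leaves its block never returns, so $S$ is closed under composition. A cycle of an element of $S$ lies in one block, and the element preserves order on it. The cycle is therefore trivial, so $S$ is aperiodic.

Consider a block of size $k$ preceded by $m$ points. Counting by the number $j$ of points that stay in the block, the number of possible restrictions to it is
$$\sum_{j=0}^k\binom kj\binom{k+j-1}jm^{k-j}.\tag{4}$$
The size of $S$ is the product of these numbers over all blocks. We compare (4) with the corresponding factor $(m+1)\cdots(m+k)$ of $n!$. For $k=1$ the two are equal.

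Start with one singleton block. Then take $k=\lfloor\sqrt m\rfloor$ for as long as the next block fits, and finish with singletons. Each block of the middle phase increases $\sqrt m$ by $1/2+o(1)$, so that phase has $(2+o(1))\sqrt n$ blocks.

As $m\to\infty$ in that phase, the terms $j\le3$ of (4) sum to
$$\Big(1+1+\frac14+\frac1{36}+o(1)\Big)m^k=\Big(\frac{41}{18}+o(1)\Big)m^k,$$
whereas $(m+1)\cdots(m+k)=(e^{1/2}+o(1))m^k$. Hence
$$\log\frac{|S|}{n!}\ge\Big(2\log\frac{41}{18}-1-o(1)\Big)\sqrt n ,$$
and $2\log(41/18)-1>0.646$.

To obtain a language, take one letter for each element of $S$, with initial state $n$ and sole final state $1$. Each state $y$ is reached by the map $z\mapsto\min(z,y)$. States $x<y$ are distinguished by the map that sends $1,\dots,x$ to $1$ and fixes all other points. These maps belong to $S$, so the automaton is minimal. Its language is star-free and has syntactic complexity $|S|$. This completes the proof of Theorem A. ∎

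## 7. Proof of Theorem B

Let $S\subseteq T_n$ be nonpermutational, with $n\ge2$.

### A chain of partitions

This step is the classical contraction of definite automata, going back to Perles, Rabin and Shamir [11]. We construct partitions $\pi_0,\dots,\pi_{n-1}$ of $Q$, with $\pi_0$ discrete, such that for $k\ge1$:

- $\pi_k$ arises from $\pi_{k-1}$ by merging two blocks;
- every $f\in S$ sends each block of $\pi_k$ into a block of $\pi_{k-1}$.

Suppose $\pi_{k-1}$ has been constructed, with $k\le n-1$. Then $S$ acts on its blocks. If every pair of distinct blocks were kept distinct by some element of $S$, we could keep applying such elements until an ordered pair recurred. Some element of $S$ would then fix two distinct blocks, and would have no constant power. So there are two blocks that every element of $S$ identifies. Merge them to obtain $\pi_k$.

### A recursion

Let $J$ be a block of $\pi_k$, where $k\ge1$. Call a map $J\to Q$ *$k$-admissible* if, for $1\le j\le k$, it sends each $\pi_j$-block contained in $J$ into a $\pi_{j-1}$-block. Let $t_k(J)$ be the number of these maps. Then $|S|\le t_{n-1}(Q)$.

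The image of a $k$-admissible map lies in one block $D$ of $\pi_k$. Let $H_k(J,D)$ count those with image in $D$. Constant maps show that $H_k(J,D)\ge|D|$. Since $\pi_k$ has $n-k$ blocks, we may define
$$\varphi_k(J)=t_k(J)-(n-k)+1=1+\sum_{D\in\pi_k}\big(H_k(J,D)-1\big).$$
Then $\varphi_1(J)=2$ for every block $J$ of $\pi_1$, and $\varphi_{n-1}(Q)=t_{n-1}(Q)$.

If $J$ is a block of both $\pi_k$ and $\pi_{k+1}$, then $t_{k+1}(J)=t_k(J)$. So
$$\varphi_{k+1}(J)=1+\varphi_k(J).\tag{5}$$

If $J=J_1\cup J_2$ is the newly merged block, then $t_{k+1}(J)=\sum_{D\in\pi_k}H_k(J_1,D)H_k(J_2,D)$. Put $u_D=H_k(J_1,D)-1$ and $v_D=H_k(J_2,D)-1$. These are nonnegative, so
$$\varphi_{k+1}(J)=2+\sum_D(u_D+v_D+u_Dv_D)\le1+\varphi_k(J_1)\varphi_k(J_2).\tag{6}$$
Inequality (6) is strict if $\pi_k$ has two nonsingleton blocks $D\neq D'$, because then $u_Dv_{D'}\ge1$.

Define $\Phi_k$ by $\Phi_1=2$ and by the recursions (5) and (6) with equality. By induction, $\Phi_k\ge\varphi_k$ and $\Phi_k\ge k+1$. The recursions are strictly increasing in their arguments, so any strict inequality in (6) implies $\varphi_{n-1}(Q)<\Phi_{n-1}(Q)$.

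### Solving the recursion

Let $g_k=\sum_{i=0}^k k!/i!$. Then $g_1=2$, $g_{k+1}=(k+1)g_k+1$, and $g_{n-1}=\lfloor e(n-1)!\rfloor$.

We claim that any $j\ge1$ distinct blocks $J_1,\dots,J_j$ of $\pi_k$ satisfy
$$\Phi_k(J_1)\cdots\Phi_k(J_j)\le g_k(k+1)^{j-1}.\tag{7}$$
This is clear for $k=1$. Assume it for $k$, and put $b=k+1$.

The values of $\Phi_{k+1}$ on $j$ distinct blocks have the form $1+y_1,\dots,1+y_j$, with all $y_i\ge b$. The product $y_1\cdots y_j$ is a product of values of $\Phi_k$ on $j$ or $j+1$ distinct blocks. It is therefore at most $g_kb^j$.

For $y,y'\ge b$, the inequality $(y-b)(y'-b)\ge0$ gives
$$(1+y)(1+y')\le(1+b)(1+yy'/b).$$
Applying this $j-1$ times,
$$\prod_{i=1}^j(1+y_i)\le(1+b)^{j-1}\Big(1+\frac{y_1\cdots y_j}{b^{j-1}}\Big)\le(k+2)^{j-1}g_{k+1}.$$
This proves (7). In particular,
$$|S|\le\varphi_{n-1}(Q)\le\Phi_{n-1}(Q)\le\lfloor e(n-1)!\rfloor .$$

### The case of equality

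Suppose equality holds. Then $S$ is the set of all $(n-1)$-admissible maps of $Q$, and no $\pi_k$ has two nonsingleton blocks. After relabelling, the nonsingleton block of $\pi_k$ is $\{n-k,\dots,n\}$ for every $k\ge1$.

Take $f\in B_n$, with parameter $l$ as in the definition of $B_n$. If $l\le n-k$, then $f$ is constant on this block. Otherwise $f$ sends it into $\{n-k+1,\dots,n\}$. So every element of $B_n$ is $(n-1)$-admissible, and $B_n\subseteq S$. The two sets have the same size, so $S=B_n$.

The assertion about the alphabet now follows from the bound on generating sets of $B_n$ quoted from [4] in Section 1. ∎
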